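\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lcm}{lcm}
\setlist[enumerate]{label=(\arabic*)}

\begin{document}
\title{BN-pairs of rank two in groups of bounded exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $n\geq 3$ there is a group of bounded exponent acting strongly transitively on an infinite generalized $n$-gon. More precisely, if $N$ is divisible by $2^9$ and large compared with $n$, then the free Burnside group of countably infinite rank and exponent $N$ has a BN-pair of type $I_2(n)$ if and only if $n$ divides $N$. We also embed every countable projective plane in a plane on which a $2$-group of bounded exponent acts doubly transitively. Thus neither the Feit--Higman theorem nor the Ostrom--Wagner theorem survives when finiteness is weakened to a bound on the exponent of the group. The proof lifts relations with a bounded number of terms from a free Burnside group to the free group, while respecting a given partial action.
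\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$ be an integer. A \emph{generalized $n$-gon} is a bipartite graph of diameter $n$ and girth $2n$ in which every vertex has at least three neighbours. The two classes of vertices are called \emph{points} and \emph{lines}, the edges are called \emph{flags}, and the cycles of length $2n$ are called \emph{apartments}. Generalized $3$-gons are the incidence graphs of projective planes. An action of a group by automorphisms preserving points and lines is \emph{strongly transitive} if it is transitive on the pairs formed by an apartment and one of its flags. By work of Tits, a group has such an action on some generalized $n$-gon if and only if it has a BN-pair of type $I_2(n)$, that is, with Weyl group dihedral of order $2n$ (see \cite[Chapter 6]{AB}).

For finite groups the situation is very rigid. Feit and Higman \cite{FH} proved that a finite generalized $n$-gon has $n\in\{3,4,6,8\}$. Ostrom and Wagner \cite{OW} proved that a finite projective plane is Desarguesian as soon as its collineation group is doubly transitive on points. Fong and Seitz \cite{FS} classified the finite groups with a split BN-pair of rank two.

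Free constructions show that the first two theorems fail for arbitrary infinite groups. This was done by Kegel and Schleiermacher \cite{KS} for planes and by Tits \cite{Tits} for all $n$. Later, Tent \cite{Tent00} found strongly transitive generalized $n$-gons of finite Morley rank, and Ghadernezhad and Tent \cite{GT} obtained simple groups from them; see \cite{Tent26} for a survey. These constructions give no control over the orders of elements. At the other extreme, groups of Lie type over infinite locally finite fields are periodic, but their exponent is unbounded and their polygons are the classical ones.

In rank one, where a BN-pair amounts to a doubly transitive action, it is known that a bound on the exponent does not restore the finite picture. Following his work with Andr\'e and Tent \cite{AAT}, Amelio \cite{Amelio} constructed non-split sharply $2$-transitive groups of bounded exponent. We consider the corresponding questions in rank two. We know of no printed source for them in this exact form, nor of an earlier answer.

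\begin{question}\label{q:BN}
Suppose that a group of bounded exponent acts strongly transitively on a generalized $n$-gon. Is the polygon finite? Is at least $n\in\{3,4,6,8\}$?
\end{question}

\begin{question}\label{q:OW}
Is a projective plane with a doubly transitive collineation group of bounded exponent necessarily Desarguesian?
\end{question}

Both questions have negative answers, and the groups can be taken to be free Burnside groups. Write $B(\infty,N)$ for the free group of countably infinite rank in the variety defined by the law $x^N=1$. A \emph{partial $n$-gon} is a bipartite graph without cycles of length less than $2n$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $n\geq 3$, and let $N\geq Cn^2$ be an integer that is odd or divisible by $2^9$. Then every countable partial $n$-gon is a subgraph of a countably infinite generalized $n$-gon $\Gamma$ on which $B(\infty,N)$ acts faithfully, in such a way that the following statements hold.
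\begin{enumerate}
\item The action is transitive on flags.
\item If $N$ is even, then for each $\ell\leq n$ the action is transitive on the paths of length $\ell$ starting at a point, and on those starting at a line.
\item If $N$ is even and divisible by $n$, then the action is strongly transitive.
\end{enumerate}
\end{theorem}

The divisibility assumptions in (2) and (3) cannot be dropped. In (2) some element exchanges two points, and in (3) the stabilizer of an apartment maps onto a dihedral group of order $2n$. (The first observation is a case of a remark of Ol'shanskii recorded in \cite[Section 6]{HO}.) We therefore obtain an exact criterion, which answers Question \ref{q:BN}.

\begin{corollary}\label{cor:BN}
Let $n\geq 3$ and let $N\geq Cn^2$ be divisible by $2^9$. Then $B(\infty,N)$ has a BN-pair of type $I_2(n)$ if and only if $n$ divides $N$. In particular, every dihedral group of order at least $6$ is the Weyl group of a BN-pair in a group of bounded exponent. If $n\geq4$ is a power of $2$, this group can be chosen to be a $2$-group.
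\end{corollary}

Two distinct points of a projective plane are the ends of a path of length $2$, and a subplane of a Desarguesian plane is Desarguesian. Taking $n=3$ and $N$ a large power of $2$ in Theorem \ref{thm:main}, we thus answer Question \ref{q:OW}.

\begin{corollary}\label{cor:OW}
Every countable projective plane is a subplane of a projective plane with a doubly transitive collineation group that is a $2$-group of bounded exponent. In particular, there are non-Desarguesian planes with such a group.
\end{corollary}

Our groups are not finitely generated, and we do not know whether Corollary \ref{cor:BN} holds for free Burnside groups of finite rank.

We now describe the method. As in the free constructions of \cite{KS,Tits}, we alternate between two operations. The first adds paths between distant vertices. The second adds a generator $t$ carrying one given finite subgraph to another. The second operation creates elements of infinite order, so it has to be followed by a passage to a periodic quotient. An alternation of free extensions and periodic quotients is also the scheme of \cite{AAT,Amelio}. However, the groups in \cite{Amelio} have no subgroup of order $4$, which is impossible for periodic doubly transitive groups of a plane (Remark \ref{rem:four}). Moreover, we must ensure that the quotient creates no short cycle in the graph.

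We handle both points by working with partial actions, as Tent and Ziegler did in \cite{TZ}, and by imposing no relations other than the Burnside law. The generator $t$ is initially defined on at most $2n$ vertices. Consequently, if a large power of a word is defined at some vertex, then its $N$-th power fixes that vertex. A condition of this kind appears in the work of Coulon and Gruber \cite{CG}. It allows us to remove the cells of a van Kampen diagram one at a time without leaving the partial action, by moves like those of Coulon \cite{Coulon}. A short cycle in the Burnside quotient then lifts to a short cycle in a tree of copies of the original graph, where none exists. The only deep input is Theorem \ref{thm:ivanov}, which we quote from the work of Ol'shanskii and Ivanov.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects what we need about partial polygons and Burnside groups. In Section \ref{sec:outline} we deduce Theorem \ref{thm:main} from two propositions. Section \ref{sec:lift} contains the lifting result, and the two propositions are proved in Sections \ref{sec:ext} and \ref{sec:comp}.

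\section{Preliminaries}\label{sec:prelim}

\subsection{Partial polygons}

Fix $n\geq3$. All graphs are simple and bipartite, each vertex having one of two \emph{types} (point or line), and all maps between graphs preserve types. Paths and cycles have no repeated vertices. The distance $d_\Gamma$ in a graph $\Gamma$ may be infinite. Groups act on the right.

\begin{definition}
A \emph{patch} of a partial $n$-gon is a subgraph that is either a path of length at most $n$ or a cycle of length $2n$.
\end{definition}

A patch has at most $2n$ vertices, and its own diameter is at most $n$.

\begin{lemma}\label{lem:patch}
Let $\Lambda$ be a patch of a partial $n$-gon $\Gamma$.
\begin{enumerate}
\item A path of positive length in $\Gamma$ that has both ends in $\Lambda$, but no other vertex and no edge in $\Lambda$, has length at least $n$.
\item The distances $d_\Lambda$ and $d_\Gamma$ agree on $\Lambda$. In particular, $\Lambda$ is an induced subgraph.
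\end{enumerate}
\end{lemma}

\begin{proof}
The ends of a path as in (1) are also joined by a path of length at most $n$ in $\Lambda$. The two paths form a cycle, which has length at least $2n$. This proves (1). If two vertices of $\Lambda$ were closer in $\Gamma$ than in $\Lambda$, a shortest path between them would have length less than $n$. By (1) it would lie in $\Lambda$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\Gamma_1$ and $\Gamma_2$ be partial $n$-gons with a common patch $\Lambda$, and suppose that they have no common vertex outside $\Lambda$. Then $\Gamma_1\cup\Gamma_2$ is a partial $n$-gon.
\end{lemma}

\begin{proof}
Consider a cycle contained in neither $\Gamma_1$ nor $\Gamma_2$. Since $\Lambda$ is an induced subgraph of both, the cycle has a vertex in $\Gamma_1\setminus\Lambda$ and a vertex in $\Gamma_2\setminus\Lambda$. Each of the two arcs joining these vertices meets $\Lambda$. Hence the cycle contains, for $i=1,2$, a path with distinct ends in $\Lambda$ and non-empty interior in $\Gamma_i\setminus\Lambda$. These paths share no edge, and both have length at least $n$ by Lemma \ref{lem:patch}.
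\end{proof}

\begin{definition}
Let $N$ be a positive integer. A patch is \emph{$N$-admissible} in each of the following cases:
\begin{itemize}
\item it is a single edge;
\item it is a path and $N$ is even;
\item it is a cycle and $\lcm(2,n)$ divides $N$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:order}
Let $\Lambda$ be an $N$-admissible patch, let $O$ be a non-empty set of vertices of $\Lambda$, and let $\sigma$ be a permutation of $O$ preserving types and distances. Then $\sigma^N=1$.
\end{lemma}

\begin{proof}
If $\Lambda$ is an edge, then $\sigma=1$ because it preserves types. Otherwise, identify the vertex set of $\Lambda$ with an interval of $\mathbb Z$ or with $\mathbb Z/2n\mathbb Z$. In both cases the distance between $x$ and $y$ determines $x-y$ up to sign.

Fix $x_0\in O$. For $x\in O$ we have $\sigma(x)-\sigma(x_0)=\varepsilon_x(x-x_0)$ with $\varepsilon_x=\pm1$, and either sign may be used when $2(x-x_0)=0$. Suppose that $\varepsilon_x=1$ and $\varepsilon_y=-1$, and put $u=x-x_0$ and $v=y-x_0$. Comparing $\sigma(x)-\sigma(y)$ with $x-y$ gives $u+v=\pm(u-v)$, so $2u=0$ or $2v=0$. It follows that a single sign works for all of $O$. Thus $\sigma$ is the restriction of a map $x\mapsto\varepsilon x+c$, and $c$ is even because types are preserved.

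If $\varepsilon=-1$, then $\sigma^2=1$. If $\varepsilon=1$ and $\Lambda$ is a path, then $c=0$ because $O$ is finite. If $\varepsilon=1$ and $\Lambda$ is a cycle, then $\sigma^n=1$.
\end{proof}

\subsection{Free Burnside groups}

Let $N\geq2^{48}$ be odd or divisible by $2^9$. For an alphabet $T$, we write $F(T)$ for the free group on $T$ and $B(T)=F(T)/F(T)^N$ for the free Burnside group of exponent $N$. If $S\subseteq T$, then $B(S)$ is a retract of $B(T)$, and we regard it as a subgroup.

Consider a presentation $\langle T\mid A_1^N,A_2^N,\dots\rangle$. The \emph{type} of a van Kampen diagram over it is the finitely supported sequence whose $i$-th term counts the cells labelled by $A_i^{\pm N}$. Two types are compared at the largest index where they differ. This is a well-ordering, and deleting a cell lowers the type.

\begin{theorem}[Ol'shanskii, Ivanov]\label{thm:ivanov}
There is a constant $\beta\in(0,1)$ with the following property. Let $T$ be a finite alphabet with at least two letters, and let $N\geq 2^{48}$ be odd or divisible by $2^9$. Then there are non-empty cyclically reduced words $A_1,A_2,\dots$ such that
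\[
B(T)=\langle T\mid A_1^N,A_2^N,\dots\rangle
\]
and such that the following holds. If $W$ is a non-empty cyclically reduced word that is trivial in $B(T)$, and $\Delta$ is a diagram of minimal type with boundary label $W$, then $\Delta$ has a cell $\Pi$ whose boundary shares with $\partial\Delta$ an arc of length at least $\beta|\partial\Pi|$.
\end{theorem}

For odd exponents, see \cite[Lemma 5.5]{Ol82} and \cite[Theorem 16.2]{Ol91}. For the range of exponents stated here, see \cite[Sections 5 and 20]{Ivanov}. In the language of these works, a diagram of minimal type is reduced, and the arc is a contiguity subdiagram of rank zero between $\Pi$ and the boundary. This is the step which shows that words without large powers are non-trivial in $B(T)$. We use it in the following form.

\begin{lemma}\label{lem:tau}
Let $T$ and $N$ be as in Theorem \ref{thm:ivanov}. There is a function $\tau$ from $F(T)^N$ to a well-ordered set, invariant under conjugation in $F(T)$, with the following property. Every non-trivial element of $F(T)^N$ is conjugate to a cyclically reduced word $W$ for which there are a non-empty cyclically reduced word $A$ and a common prefix $P$ of $W$ and $A^N$ with
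\[
|P|\geq\beta N|A|\qquad\text{and}\qquad\tau(A^{-N}W)<\tau(W).
\]
\end{lemma}

\begin{proof}
Let $\tau(g)$ be the least type of a diagram whose boundary label is conjugate to $g$ in $F(T)$. By van Kampen's lemma, when $g\neq1$ this type is attained by a diagram $\Delta$ with cyclically reduced boundary label. Take a cell $\Pi$ and an arc as in Theorem \ref{thm:ivanov}, and read $\partial\Delta$ and $\partial\Pi$ from the start of the arc, in the direction of the arc. We obtain words $W$ and $A^N$, where $A$ is a cyclic permutation of some $A_i^{\pm1}$. Both begin with the label $P$ of the arc. Deleting $\Pi$ and the first edge of the arc leaves a diagram of smaller type whose boundary label is freely equal to $A^{-N}W$.
\end{proof}

For the rest of the paper we put $C=\max\{2^{48},5/\beta\}$, and we fix $n\geq3$ and an integer $N\geq Cn^2$ that is odd or divisible by $2^9$. In particular,
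\begin{equation}\label{eq:N}
\beta N\geq 5n^2\geq 2n(2n+1).
\end{equation}
From now on, \emph{admissible} means $N$-admissible.

\section{Outline of the proof}\label{sec:outline}

Theorem \ref{thm:main} rests on two propositions. The first is one step of Tits's free completion \cite{Tits}, in a form that does not require connectedness. We call two vertices \emph{compatible} if their types allow a path of length $n-1$ between them. That is, the types are equal when $n$ is odd, and different when $n$ is even.

\begin{proposition}\label{prop:comp}
Every countable partial $n$-gon $\Gamma$ is a subgraph of a countable partial $n$-gon $\Gamma^+$ with the following properties.
\begin{enumerate}
\item Every vertex of $\Gamma$ has a neighbour in $\Gamma^+\setminus\Gamma$.
\item Any two compatible vertices of $\Gamma$ are at distance at most $n-1$ in $\Gamma^+$.
\item Every group action on $\Gamma$ extends to an action of the same group on $\Gamma^+$.
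\end{enumerate}
\end{proposition}

The second proposition realizes one isomorphism between patches without leaving the Burnside variety.

\begin{proposition}\label{prop:ext}
Let $S$ be a non-empty finite alphabet, and suppose that $B(S)$ acts on a countable partial $n$-gon $\Gamma$. Let $\varphi\colon\Lambda\to\Lambda'$ be an isomorphism between admissible patches of $\Gamma$, and let $t$ be a letter not in $S$. Then $\Gamma$ is a subgraph of a countable partial $n$-gon $\Gamma'$ with an action of $B(S\cup\{t\})$ such that:
\begin{enumerate}
\item the subgroup $B(S)$ preserves $\Gamma$ and acts on it in the given way;
\item $v\cdot t=\varphi(v)$ for every vertex $v$ of $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma_0$ be the given partial $n$-gon, let $S_0$ consist of one letter, and let $B(S_0)$ act trivially on $\Gamma_0$. We construct finite alphabets $S_0\subset S_1\subset\cdots$ and countable partial $n$-gons $\Gamma_0\subset\Gamma_1\subset\cdots$, together with an action of each $B(S_i)$ on $\Gamma_i$ extending the previous action. To pass from $i$ to $i+1$, we perform three operations.
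\begin{enumerate}
\item Add to $\Gamma_i$ a set of isolated points that is permuted regularly by $B(S_i)$.
\item Apply Proposition \ref{prop:comp} to the resulting graph.
\item Choose an isomorphism between two admissible patches of the graph just obtained, and apply Proposition \ref{prop:ext} to it. This gives $\Gamma_{i+1}$ and $S_{i+1}=S_i\cup\{t_i\}$.
\end{enumerate}
There is always an isomorphism to choose, since edges are admissible. Each graph has only countably many such isomorphisms, and a patch remains a patch at all later stages. By a diagonal enumeration, we can therefore arrange that every isomorphism between admissible patches of any $\Gamma_i$ is chosen at some stage.

Put $\Gamma=\bigcup_i\Gamma_i$ and $G=\bigcup_iB(S_i)$. Then $G\cong B(\infty,N)$ acts on the countable partial $n$-gon $\Gamma$, and the action is faithful because of operation (1).

We check that $\Gamma$ is a generalized $n$-gon. Because of operation (2), every vertex has infinitely many neighbours, and compatible vertices are at distance at most $n-1$. If $x$ and $y$ are not compatible, then $x$ is compatible with each neighbour of $y$, so $d_\Gamma(x,y)\leq n$. Next, $\Gamma$ contains a path of length $n+1$. Its ends are compatible, so they are also joined by a path of length at most $n-1$. Hence $\Gamma$ has a cycle of length at most $2n$, and its girth is exactly $2n$. By Lemma \ref{lem:patch}, opposite vertices of such a cycle are at distance $n$. So the diameter of $\Gamma$ is exactly $n$.

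Finally, patches are finite, so every isomorphism between admissible patches of $\Gamma$ is induced by one of the generators $t_i$. Applying this to edges, to paths and to apartments gives the three statements of the theorem.
\end{proof}

\begin{remark}\label{rem:four}
A periodic group $G$ of collineations that is doubly transitive on the points of a projective plane has a subgroup of order $4$. Indeed, some $2$-element $g$ exchanges two points $x$ and $y$, and we may assume that it is an involution. An involution fixes $L\cap L^g$ for each line $L$ that it moves, so it has a fixed point $p$. It has a second one: either it moves a line that misses $p$, or it fixes two such lines and hence their intersection. By double transitivity, a conjugate $s$ of $g$ fixes $x$ and $y$. Then $gs$ exchanges $x$ and $y$, so it has even order, and the dihedral group $\langle g,s\rangle$ contains a four-group.
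\end{remark}

\section{Lifting relations from Burnside groups}\label{sec:lift}

Let $T$ be a finite alphabet with at least two letters. A \emph{partial action} of $T$ on a set $V$ assigns to each letter an injective partial map of $V$. An inverse letter acts by the inverse partial map, and a word acts by composition. If $v\cdot w$ is defined and $w'$ is the free reduction of $w$, then $v\cdot w'$ is defined and equals $v\cdot w$.

\begin{definition}
Let $k$ be a positive integer. A partial action is \emph{$k$-closed} if the following holds for every $v\in V$ and every non-empty cyclically reduced word $A$: if $v\cdot A^k$ is defined, then $v\cdot A^N$ is defined and equals $v$.
\end{definition}

\begin{proposition}\label{prop:lift}
Consider a $k$-closed partial action of $T$ on $V$, and let $m\geq1$ satisfy $(m+1)k\leq\beta N$. Let $v_1,\dots,v_m\in V$, and let $w_1,\dots,w_m$ be words such that every $v_i\cdot w_i$ is defined and $w_1\cdots w_m=1$ in $B(T)$. Then there are words $w_1',\dots,w_m'$ such that:
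\begin{enumerate}
\item $v_i\cdot w_i'$ is defined and equals $v_i\cdot w_i$ for each $i$;
\item $w_i'=w_i$ in $B(T)$ for each $i$;
\item $w_1'\cdots w_m'=1$ in $F(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are tuples of reduced words satisfying (1) and (2), for instance the free reductions of the $w_i$. Among them, choose one for which $\tau(w_1'\cdots w_m')$ is least. Suppose that (3) fails.

Reduce the product $w_1'\cdots w_m'$ as a cyclic word. Each factor is reduced, so it can only lose letters at its two ends. The result is therefore a non-empty cyclic word $u_1\cdots u_m$, where $u_i$ is a possibly empty subword of $w_i'$. The letters deleted between two consecutive non-empty words $u_i$, in the cyclic order, form a freely trivial word.

By Lemma \ref{lem:tau}, some cyclic permutation $W$ of $u_1\cdots u_m$ has a prefix $P$ which is also a prefix of a word $A^N$, where
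\[
|P|\geq\beta N|A|\qquad\text{and}\qquad\tau(A^{-N}W)<\tau(W).
\]
The boundaries between the words $u_i$ cut $P$ into at most $m+1$ pieces. One of these pieces has length at least $\beta N|A|/(m+1)\geq k|A|$. Say that it lies in $u_j$, and let $P_1$ be the part of $P$ preceding it. The piece begins with $D^k$, where $D$ is the cyclic permutation of $A$ that equals $P_1^{-1}AP_1$ in $F(T)$.

Write $w_j'=XD^kY$ for this occurrence of $D^k$, and put $v=v_j\cdot X$. Since $v\cdot D^k$ is defined and the partial action is $k$-closed, we have $v\cdot D^{N}=v$, and so $v\cdot D^{-N}=v$. Let $w_j''$ be the free reduction of $XD^{-N}D^kY$. Then $v_j\cdot w_j''=v_j\cdot w_j'$, and $w_j''=w_j'$ in $B(T)$. So replacing $w_j'$ by $w_j''$ preserves (1) and (2).

The new product is conjugate in $F(T)$ to the word obtained from $W$ by inserting $D^{-N}$ after the prefix $P_1$. Since $P_1D^{-N}=A^{-N}P_1$ in $F(T)$, that word is freely equal to $A^{-N}W$. The value of $\tau$ has thus decreased, contrary to our choice.
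\end{proof}

\section{Proof of Proposition \ref{prop:ext}}\label{sec:ext}

Fix $S$, $\Gamma$, $\varphi\colon\Lambda\to\Lambda'$ and $t$ as in Proposition \ref{prop:ext}. Let $V$ be the vertex set of $\Gamma$, and put $T=S\cup\{t\}$, $F=F(T)$ and $B=B(T)$. We define a partial action of $T$ on $V$. The letters of $S$ act on all of $V$ in the given way, and $t$ acts as $\varphi$, with domain the vertex set of $\Lambda$.

By Lemma \ref{lem:patch}, the map $\varphi$ preserves $d_\Gamma$. Hence every word preserves types and the distance $d_\Gamma$ on its domain.

\begin{lemma}\label{lem:closed}
This partial action is $(2n+1)$-closed.
\end{lemma}

\begin{proof}
Suppose that $v\cdot A^{2n+1}$ is defined. If $A$ does not involve $t$, then $v\cdot A^N=v$ because $B(S)$ acts on $V$.

Otherwise, write $A=A'A''$, where $A''$ begins with $t$ or $t^{-1}$. The domain of this first letter is the vertex set of an admissible patch $\Lambda_0\in\{\Lambda,\Lambda'\}$, and it contains the vertices
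\[
v\cdot A^jA',\qquad 0\leq j\leq2n.
\]
As $\Lambda_0$ has at most $2n$ vertices, two of them coincide. Words act injectively, so $v\cdot A^\ell=v$ for some $\ell\geq1$. Take $\ell$ minimal. Then $A''A'$ induces a cyclic permutation of order $\ell$ on the set
\[
O=\{v\cdot A^jA' : 0\leq j<\ell\}\subseteq\Lambda_0.
\]
This permutation preserves types and $d_\Gamma$, which agrees with $d_{\Lambda_0}$ on $O$. By Lemma \ref{lem:order}, $\ell$ divides $N$. Therefore $v\cdot A^N=v$.
\end{proof}

We now turn the partial action into an action, once for each of the groups $H=F$ and $H=B$. Declare two elements $(v,g)$ and $(v',g')$ of $V\times H$ equivalent if there is a word $w$ such that
\begin{equation}\label{eq:equiv}
v\cdot w=v'\qquad\text{and}\qquad g=wg'\ \text{ in }H.
\end{equation}
This is an equivalence relation. Write $[v,g]$ for the class of $(v,g)$, and give it the type of $v$. Let $\Gamma[H]$ be the graph whose vertices are these classes and whose edges are the pairs $\{[u,g],[v,g]\}$, where $\{u,v\}$ is an edge of $\Gamma$ and $g\in H$.

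The graph $\Gamma[H]$ is countable and bipartite, and $H$ acts on it by $[v,g]\cdot h=[v,gh]$. The projection $F\to B$ induces a morphism of graphs $\Gamma[F]\to\Gamma[B]$.

\begin{lemma}\label{lem:free}
The graph $\Gamma[F]$ is a partial $n$-gon.
\end{lemma}

\begin{proof}
For $H=F$, condition \eqref{eq:equiv} says that the reduced word representing $gg'^{-1}$ takes $v$ to $v'$. In particular, for each $g\in F$ the map $v\mapsto[v,g]$ is injective. Let $\Gamma_g$ be the resulting copy of $\Gamma$ in $\Gamma[F]$.

Consider the Cayley tree of $F$ in which $g$ is joined to $xg$ for $x\in T^{\pm1}$. For a finite subtree $E$, put $\Gamma_E=\bigcup_{g\in E}\Gamma_g$. Every cycle of $\Gamma[F]$ lies in some $\Gamma_E$. It is thus enough to prove, by induction on the number of vertices of $E$, that $\Gamma_E$ is a partial $n$-gon. This is clear if $E$ is a single vertex.

Otherwise, let $g$ be a leaf of $E$, let $g_0$ be its neighbour, and write $g=xg_0$ with $x\in T^{\pm1}$. Put $E_0=E\setminus\{g\}$. If $x\in S^{\pm1}$, then $[v,g]=[v\cdot x,g_0]$ for all $v\in V$, and $x$ acts as an automorphism of $\Gamma$. So $\Gamma_g=\Gamma_{g_0}$ and $\Gamma_E=\Gamma_{E_0}$.

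Suppose now that $x=t^{\pm1}$. For every $g'\in E_0$, the reduced word representing $gg'^{-1}$ begins with $x$. Hence $[v,g]$ can belong to $\Gamma_{E_0}$ only if $v\cdot x$ is defined, and in that case $[v,g]=[v\cdot x,g_0]$. As $\varphi$ is an isomorphism of patches, $\Gamma_g$ and $\Gamma_{E_0}$ have a common patch and no other common vertex. We conclude by Lemma \ref{lem:glue}.
\end{proof}

By \eqref{eq:N} and Lemma \ref{lem:closed}, Proposition \ref{prop:lift} applies to our partial action with $k=2n+1$ and any $m<2n$. We use it twice.

\begin{lemma}\label{lem:embed}
The map $v\mapsto[v,1]$ embeds $\Gamma$ as a subgraph of $\Gamma[B]$.
\end{lemma}

\begin{proof}
The map sends edges to edges by definition. If $[v,1]=[v',1]$, then some word that is trivial in $B$ takes $v$ to $v'$. By Proposition \ref{prop:lift} with $m=1$, so does a freely trivial word. Hence $v=v'$.
\end{proof}

\begin{lemma}\label{lem:girth}
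The graph $\Gamma[B]$ is a partial $n$-gon.
\end{lemma}

\begin{proof}
Suppose that $\Gamma[B]$ contains a cycle of length $m<2n$. With indices taken modulo $m$, write its $i$-th edge as going from $[u_i,g_i]$ to $[v_i,g_i]$, where $\{u_i,v_i\}$ is an edge of $\Gamma$ and $g_i\in B$. Since $[v_i,g_i]=[u_{i+1},g_{i+1}]$, there are words $w_i$ such that
\[
v_i\cdot w_i=u_{i+1}\qquad\text{and}\qquad g_i=w_ig_{i+1}\ \text{ in }B.
\]
In particular, $w_1\cdots w_m=1$ in $B$. By Proposition \ref{prop:lift}, we may choose the words $w_i$ so that, in addition, $w_1\cdots w_m=1$ in $F$.

Let $h_1\in F$ be a preimage of $g_1$, and define $h_{i+1}=w_i^{-1}h_i$ for $1\leq i\leq m$. Then $h_i$ maps to $g_i$, and $h_{m+1}=h_1$. In $\Gamma[F]$ we have $[v_i,h_i]=[u_{i+1},h_{i+1}]$. So the edges $\{[u_i,h_i],[v_i,h_i]\}$ form a closed walk of length $m$ in $\Gamma[F]$ that projects onto our cycle. Its $m$ vertices are distinct, because their images are. This walk is therefore a cycle of length less than $2n$, contradicting Lemma \ref{lem:free}.
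\end{proof}

To finish, take $\Gamma'=\Gamma[B]$, which is a partial $n$-gon by Lemma \ref{lem:girth}, and identify $\Gamma$ with its image under the embedding of Lemma \ref{lem:embed}. Whenever $x\in T^{\pm1}$ and $v\cdot x$ is defined, we have
\[
[v,1]\cdot x=[v,x]=[v\cdot x,1].
\]
For $x\in S^{\pm1}$ this is statement (1) of Proposition \ref{prop:ext}, and for $x=t$ it is statement (2). \qed

\section{Proof of Proposition \ref{prop:comp}}\label{sec:comp}

We obtain $\Gamma^+$ from $\Gamma$ as follows. To every vertex we attach one new pendant edge. For every unordered pair $\{x,y\}$ of compatible vertices with $d_\Gamma(x,y)>n-1$, we add a path of length $n-1$ from $x$ to $y$ whose interior vertices are new. For such a pair, parity gives $d_\Gamma(x,y)\geq n+1$.

The graph $\Gamma^+$ is countable and bipartite, and it satisfies (1) and (2). Every automorphism of $\Gamma$ has a unique extension to $\Gamma^+$ that permutes the new pendant edges and the new paths. Uniqueness makes this extension compatible with composition, which proves (3).

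It remains to bound the girth. A cycle of $\Gamma^+$ uses no pendant edge, so it consists of edges of $\Gamma$ and of some number $r$ of entire new paths.
\begin{itemize}
\item If $r=0$, then the cycle lies in $\Gamma$ and has length at least $2n$.
\item If $r=1$, then its length is at least $(n-1)+(n+1)=2n$.
\item If $r=2$, then it also contains an edge of $\Gamma$, because two different new paths have different pairs of ends. Its length is even and greater than $2n-2$, hence at least $2n$.
\item If $r\geq3$, then its length is at least $3(n-1)\geq2n$.
\end{itemize}
Thus $\Gamma^+$ is a partial $n$-gon. \qed

\end{document}
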